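# Huisman's conjecture on unramified real curves and Klein's formula in even dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Huisman's conjecture that an unramified real algebraic curve in an even-dimensional projective space is a rational normal curve or a twisted form of one. We make this quantitative by extending Klein's formula for real inflection points and solitary double tangents from the plane to every even dimension. In contrast, in every odd dimension $n\ge3$ we construct unramified curves of every topological type with nonempty real part, with any prescribed number of pseudo-lines.

## 1. Introduction

A *real curve* is a compact connected Riemann surface $X$ with an antiholomorphic involution $z\mapsto\bar z$. Its genus is denoted by $g$. The fixed set $X(\mathbb R)$ is a possibly empty union of circles, called *branches*. The curve is an *M-curve* if it has $g+1$ branches, and it is *dividing* if $X\setminus X(\mathbb R)$ is disconnected.

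Let $f:X\to\mathbb P^n(\mathbb C)$ be a holomorphic map of degree $d$. We assume that it is *real*, meaning $f(\bar z)=\overline{f(z)}$, and *nondegenerate*, meaning that its image lies in no hyperplane. A branch is a *pseudo-line* if its image is not null-homologous in $\mathbb P^n(\mathbb R)$. Following Huisman, we call the curve *unramified* if
$$\deg(H\cdot X)-\deg(H\cdot X)_{\rm red}\le n-1\qquad\text{for every real hyperplane }H. \tag{1}$$
Equivalently, every real hyperplane section has at least $d-n+1$ distinct complex points. For a smooth plane curve, this says that there is no real inflectional tangent and no real double tangent.

Huisman made two conjectures about smooth embedded curves [H3, Conjectures 4.6 and 3.4]; see also [KM].

* **Even conjecture.** For even $n\ge4$, an unramified real curve in $\mathbb P^n$ is a rational normal curve or a twisted form of one. That is, $g=0$ and $d=n$.
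* **Odd conjecture.** For odd $n\ge3$, an unramified real curve in $\mathbb P^n$ with real points is an M-curve, and all its branches are pseudo-lines.

### Previous results

The analogue of the even conjecture for $n=2$ is proved in [H1]. It also follows from Klein's formula [K], which was extended to arbitrary plane singularities by Schuh [S] and Viro [V]. For $n\ge4$, Huisman proved the conjecture for nonspecial linearly normal curves with many branches and few ovals [H2]. Kummer and Manevich observed that it holds for generic curves of odd degree, by a parity count [KM]. To my knowledge, the general statement has remained open in every even dimension $n\ge4$.

Huisman constructed unramified M-curves of arbitrarily large genus in each odd dimension [H3]. The odd conjecture is false in $\mathbb P^3$. The maximally writhed links of Mikhalkin and Orevkov [MO1] include counterexamples, and Kummer and Manevich found counterexamples of even genus with a single branch [KM]. All these curves are dividing. Kummer and Manevich left open whether non-dividing counterexamples exist.

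### New results

**Theorem A.** *Let $n=2k\ge2$, and let $f:X\to\mathbb P^n$ be real and nondegenerate. Unless $g=0$ and $d=n$, there is a real hyperplane $H$ such that either*

* *$H\cdot X\ge(n+1)\,p$ for some real point $p$, or*
* *$H\cdot X\ge(k+1)(z+\bar z)$ for some nonreal point $z$.*

*Both alternatives violate (1), so the even conjecture is true.*

No genericity is assumed, and $f$ need not be an embedding.

To count these hyperplanes, let $V$ be the real vector space of linear forms on $\mathbb R^{n+1}$, regarded as sections of $L=f^*\mathcal O(1)$. For $z\in X$ put $V(-jz)=\{h\in V:\operatorname{ord}_zh\ge j\}$. Define integers $0\le b_0(z)\le\dots\le b_n(z)$ by
$$\#\{i:b_i(z)\ge j\}=\dim_{\mathbb R}V(-jz).$$
For $n=2k$, put
$$m(z)=b_n(z),\qquad \beta(z)=\sum_{j=0}^{k-1}\bigl(b_{2j+1}(z)-b_{2j}(z)\bigr).$$
Thus $m(z)$ is the highest intersection multiplicity of a real hyperplane with the curve at $z$.

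At a real point, each further order of vanishing imposes at most one real condition. So the $b_i$ are distinct, $m\ge n$ and $\beta\ge k$. At a nonreal point, each order imposes at most two real conditions, so $m\ge k$. Hence the following sums have nonnegative terms:
$$\iota=\sum_{p\in X(\mathbb R)}(m(p)-n),\qquad \tau=\sum_{\{z,\bar z\}}(m(z)-k),$$
$$\kappa=\sum_{p\in X(\mathbb R)}(\beta(p)-k),\qquad \nu=\sum_{\{z,\bar z\}}\beta(z).$$
Here $\{z,\bar z\}$ runs over the pairs of nonreal conjugate points. The numbers $\iota$ and $\tau$ count the two alternatives of Theorem A with multiplicity. For plane curves with only nodes and cusps, $\kappa$ counts real cusps and $\nu$ counts solitary nodes.

**Theorem B.** *For every real nondegenerate $f:X\to\mathbb P^n$ with $n=2k\ge 2$,*
$$\iota+2\tau\ \ge\ d+n(g-1). \tag{2}$$
*More precisely, if $\tau$ is finite, then all four sums are finite and*
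$$\iota+2\tau=d+n(g-1)+\kappa+2\nu. \tag{3}$$
*Equality in (2) is attained for every $g$ and every even $n$.*

The right side of (2) is $1/(n+1)$ times the number of complex inflection points, counted with multiplicity. For a smooth plane curve, (3) is Klein's formula $\iota+2\tau=d(d-2)$.

The *topological type* of a real curve is the homeomorphism type of the surface $X/\mathrm{conj}$. Its boundary circles are the branches, and it is orientable exactly when $X$ is dividing.

**Theorem C.** *Let $n\ge3$ be odd. Let $\Sigma$ be a compact connected surface with $r\ge1$ boundary circles, and let $0\le q\le r$. For every sufficiently large $d\equiv q\pmod2$, there is a smooth nondegenerate unramified real curve $X\subset\mathbb P^n$ of degree $d$ with $X/\mathrm{conj}\cong\Sigma$ and exactly $q$ pseudo-lines.*

So in odd dimension, being unramified restricts neither the topological type nor the number of pseudo-lines. Nonorientable $\Sigma$ answers the question of Kummer and Manevich. We do not claim that these curves are linearly normal.

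### The method

The proof of Theorem A resembles in outline an argument of Thorbergsson and Umehara [TU]. They prove the relation $i-2\delta=3$ between inflection points and double tangents of an anti-convex curve in the real projective plane. They attach an extremal line to each point of the curve and prove a Monotonicity Lemma for this family of lines. They then deduce that, in the absence of double tangents, only the minimal configuration is possible.

We work with the complex points of $X$. To each point we attach the real hyperplanes of maximal contact there. A Riemann surface has no cyclic order, so the results of [TU] do not apply directly. Monotonicity instead takes the form of a differential inequality (Lemma 2): in the absence of the two kinds of hyperplanes in Theorem A, all singularities of the family have negative index. The indices add up to $d+n(g-1)$, which forces the degree and genus to be minimal.

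Theorem B combines this lemma with integration against the Euler characteristic, which Viro [V] used to prove the plane formula; see also [MO2, Lemma 2.1]. Theorem C is a separate construction. It uses forced real zeros, as in [H3], and the persistence of distinct intersection points under smoothing, as in [KM].

## 2. Proof of Theorem A

In Sections 2 and 3, $n=2k$.

### The contact determinant

Let $\zeta$ be a local coordinate on $X$, and let $F(\zeta)\in\mathbb C^{n+1}\setminus\{0\}$ be a local holomorphic lift of $f$. Consider
$$F\wedge F'\wedge\dots\wedge F^{(j-1)}.$$
Replacing $F$ by $uF$ multiplies this expression by $u^j$. Passing to a coordinate $\zeta_1$ multiplies it by $(d\zeta/d\zeta_1)^{j(j-1)/2}$. It is therefore a global section of $E_j\otimes\Lambda^j\mathbb C^{n+1}$, where
$$E_j=L^{j}\otimes K_X^{j(j-1)/2},\qquad \deg E_j=jd+j(j-1)(g-1).$$
If $(\zeta,F)$ and $(\eta,G)$ are two such charts, the determinants
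$$\Phi(\zeta,\eta)=\det\bigl(F(\zeta),\dots,F^{(k)}(\zeta),\,G(\eta),\dots,G^{(k-1)}(\eta)\bigr)$$
thus define a holomorphic section $\Phi$ of $E_{k+1}\boxtimes E_k$ on $X\times X$.

Write $\mathrm{Wr}=\det(F,F',\dots,F^{(n)})$ for the Wronskian. Since $f$ is nondegenerate, it is not identically zero.

**Lemma 1.** *If the same chart is used in both factors, then*
$$\Phi(\zeta,\eta)=(\eta-\zeta)^{k(k+1)}\,\Psi(\zeta,\eta),$$
*where $\Psi$ is holomorphic and $\Psi(\zeta,\zeta)$ is a nonzero constant multiple of $\mathrm{Wr}(\zeta)$. In particular, $\Phi$ does not vanish identically on any nonempty open subset of $X\times X$.*

*Proof.* Let $\Delta_j=\prod_{0\le a<b<j}(x_b-x_a)$ and $c_j=0!\,1!\cdots(j-1)!$. For any holomorphic function $u$,
$$\partial_{x_1}\partial_{x_2}^2\cdots\partial_{x_{j-1}}^{j-1}(\Delta_j u)=c_j\,u\qquad\text{on }x_0=\dots=x_{j-1}. \tag{4}$$
Indeed, $\Delta_j$ vanishes along this diagonal to an order equal to the order of the operator. So the only surviving term is the one in which all derivatives fall on $\Delta_j$.

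The function $\det(F(x_0),\dots,F(x_n))$ is alternating, so it equals $\Delta_{n+1}Q$ with $Q$ holomorphic. Applying (4) to all the variables gives
$$\mathrm{Wr}(\zeta)=c_{n+1}Q(\zeta,\dots,\zeta).$$
Applying (4) separately to the first $k+1$ and the last $k$ variables gives
$$\Phi(\zeta,\eta)=c_{k+1}c_k\,(\eta-\zeta)^{k(k+1)}\,Q(\zeta,\dots,\zeta,\eta,\dots,\eta).$$
This proves the factorization. The last assertion follows because $X\times X$ is connected. ∎

Now put
$$A(z)=\Phi(z,\bar z).$$
This is a real-analytic section of the complex line bundle $E=E_{k+1}\otimes\mathrm{conj}^*E_k$ on $X$. Conjugation reverses orientation, so
$$\deg E=\deg E_{k+1}-\deg E_k=d+n(g-1). \tag{5}$$

Given a chart $(\zeta,F)$ near $z$, we use near $\bar z$ the coordinate $\eta(w)=\overline{\zeta(\bar w)}$ and the lift $G(\eta)=\overline{F(\bar\eta)}$. In the resulting trivialization of $E$,
$$A=\Phi(\zeta,\bar\zeta)=\det\bigl(F,\dots,F^{(k)},\,\overline F,\dots,\overline{F^{(k-1)}}\bigr). \tag{6}$$

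A real linear form lies in $V(-jz)$ exactly when it annihilates $F,\dots,F^{(j-1)}$ and their conjugates at $z$. The complex span of these vectors is invariant under conjugation. Hence
$$\dim_{\mathbb R}V(-jz)=n+1-\dim_{\mathbb C}\operatorname{span}\bigl\{F^{(i)},\overline{F^{(i)}}:0\le i<j\bigr\}. \tag{7}$$
So at a nonreal point, $A(z)\ne0$ means that there is a unique real hyperplane of maximal contact at $z$, and that its intersection multiplicity there is $k$. The nonreal zeros of $A$ are the singularities of this family of hyperplanes.

### Monotonicity

**Lemma 2.** *Let $z_0$ be a nonreal point with $m(z_0)=k$. Then, in a chart near $z_0$,*
$$|\partial A/\partial\zeta|\le C\,|A| \tag{8}$$
*for some constant $C$. If $A(z_0)=0$, then $z_0$ is an isolated zero of $A$ of negative index.*

*Proof.* For each $\zeta$, define a linear form on $\mathbb C^{n+1}$ by
$$\lambda_\zeta(v)=\det\bigl(F,\dots,F^{(k-1)},\,v,\,\overline F,\dots,\overline{F^{(k-1)}}\bigr).$$
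Conjugating and permuting the columns gives $\lambda_\zeta(\bar v)=\pm\overline{\lambda_\zeta(v)}$. Therefore
$$\lambda_\zeta(F^{(i)})=\lambda_\zeta\bigl(\overline{F^{(i)}}\bigr)=0\quad(i<k),\qquad \lambda_\zeta(F^{(k)})=A,\qquad \lambda_\zeta\bigl(\overline{F^{(k)}}\bigr)=\pm\overline A.$$

The hypothesis $m(z_0)=k$ says that $V(-(k+1)z_0)=0$. By (7), the $2k+2$ vectors just listed span $\mathbb C^{n+1}$ at $z_0$. Some $n+1$ of them therefore form a basis near $z_0$, with bounded inverse matrix. It follows that $\|\lambda_\zeta\|\le C_1|A|$ near $z_0$.

Now differentiate (6) with respect to $\zeta$. The last $k$ columns are antiholomorphic. Differentiating any of the first $k$ columns produces a repeated column. Hence
$$\partial A/\partial\zeta=\lambda_\zeta(F^{(k+1)}),$$
and (8) follows.

Suppose that $A(z_0)=0$, and center the coordinate at $z_0$. By Lemma 1, the Taylor series of $A=\Phi(\zeta,\bar\zeta)$ is not zero. Let $P(\zeta,\bar\zeta)$ be its lowest nonzero homogeneous part, of degree $\mu\ge1$. By (8), $\partial A/\partial\zeta=O(|\zeta|^\mu)$. Its homogeneous part of degree $\mu-1$, which is $\partial P/\partial\zeta$, must therefore vanish. Thus
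$$A=c\,\bar\zeta^{\,\mu}+O(|\zeta|^{\mu+1}),\qquad c\ne0.$$
The zero is isolated and has index $-\mu$. ∎

The last step is the elementary real-analytic case of Carleman's similarity principle.

### Conclusion of the proof

Assume that neither alternative in Theorem A occurs. Then $m(p)=n$ at every real point, so $\mathrm{Wr}$ has no real zero. Also $m(z)=k$ at every nonreal point.

The section $A$ vanishes along $X(\mathbb R)$, and we first divide out this vanishing. Near a real point choose a *real chart*, meaning that $\zeta(\bar z)=\overline{\zeta(z)}$ and $F(\bar\zeta)=\overline{F(\zeta)}$. In such a chart, Lemma 1 gives
$$A=(-2i\operatorname{Im}\zeta)^{k(k+1)}\,\Psi(\zeta,\bar\zeta). \tag{9}$$
The exponent $k(k+1)$ is even.

For two real charts, the ratio of the functions $(\operatorname{Im}\zeta)^2$ extends to a smooth positive function on the overlap. A partition of unity therefore gives a smooth function $\rho$ on $X$ which is positive off $X(\mathbb R)$ and is a smooth positive multiple of $(\operatorname{Im}\zeta)^2$ in each real chart. If $X(\mathbb R)$ is empty, take $\rho=1$. By (9),
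$$\widehat A=\rho^{-k(k+1)/2}A$$
extends to a smooth section of $E$ over all of $X$.

On $X(\mathbb R)$, the section $\widehat A$ is a nonvanishing multiple of $\mathrm{Wr}$, so it has no zero there. Off $X(\mathbb R)$, it has the same zeros and indices as $A$. By Lemma 2, all zeros of $\widehat A$ are isolated, hence finite in number, and have negative index.

The sum of the indices of a section with isolated zeros is the degree of the bundle. So (5) gives
$$(d-n)+ng=\deg E\le0.$$
Nondegeneracy implies $d\ge n$. Hence $g=0$ and $d=n$. Over $\mathbb C$, the map $f$ is then given by the complete linear system of degree $n$ on $\mathbb P^1$. ∎

## 3. Proof of Theorem B

We use the following standard facts ([V]; [D, Chapter 4]). There is an additive Euler characteristic $\chi$ on semialgebraic sets, with $\chi(\mathbb R^j)=(-1)^j$, which agrees with the usual one on compact sets. Call a function *constructible* if it takes finitely many integer values and has semialgebraic level sets. Its integral is
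$$\int\varphi\,d\chi=\sum_a a\,\chi(\varphi^{-1}(a)).$$
For a constructible function on a product, the partial integrals are constructible and Fubini's theorem holds.

### An identity valid for every curve

The curve $X$ is projective and $f$ is algebraic. So the function $(z,[h])\mapsto\operatorname{ord}_zh$ is constructible on $X\times\mathbb P(V)$, where $\mathbb P(V)\cong\mathbb P^n(\mathbb R)$.

For fixed $h$, its integral over $X$ is $d$. Since $n$ is even, $\chi(\mathbb P(V))=1$. The total integral is therefore $d$.

For fixed $z$, choose a basis $h_0,\dots,h_n$ of $V$ such that each $V(-jz)$ is spanned by the $h_i$ with $b_i(z)\ge j$. The space $\mathbb P(V)$ is the disjoint union of the cells
$$\Bigl\{\bigl[h_i+\textstyle\sum_{l>i}a_lh_l\bigr]:a_l\in\mathbb R\Bigr\}\cong\mathbb R^{n-i}.$$
On the $i$-th cell, $\operatorname{ord}_z$ equals $b_i(z)$. The integral over $\mathbb P(V)$ is thus
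$$\sum_{i=0}^n(-1)^ib_i(z)=m(z)-\beta(z).$$

By Fubini's theorem and $\chi(X)=2-2g$,
$$\int_X(m-\beta-k)\,d\chi=d-k(2-2g)=d+n(g-1). \tag{10}$$

### Finiteness

An Euler integral does not respect inequalities, so (10) alone does not give (2). We need the integrand to have finite support, and this is where Lemma 2 is used.

If $\tau=\infty$, then (2) is trivial. Assume $\tau<\infty$.

At a real point where $\mathrm{Wr}\ne0$, we have $b_i=i$ for all $i$, so $m=n$ and $\beta=k$. This covers all but finitely many real points.

At a nonreal point where $A\ne0$, formulas (6) and (7) give
$$(b_0,\dots,b_n)=(0,0,1,1,\dots,k-1,k-1,k), \tag{11}$$
so $m=k$ and $\beta=0$.

Let $S$ be the set of nonreal zeros of $A$. It is semialgebraic, because $\Phi$ is algebraic. Since $\tau<\infty$, all but finitely many points of $S$ satisfy $m=k$. By Lemma 2, these points are isolated in $S$. A semialgebraic set has finitely many connected components, so $S$ is finite.

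Thus $\iota,\kappa,\nu$ are finite, and the integral in (10) is a finite sum. A real point contributes $(m-n)-(\beta-k)$. A nonreal point contributes $(m-k)-\beta$, and its conjugate contributes the same amount. Hence
$$\iota-\kappa+2\tau-2\nu=d+n(g-1).$$
This is (3), and (2) follows.

### Sharpness

We use linear systems on M-curves, of the kind studied in [H3]. Let $X$ be an M-curve of genus $g$ with branches $B_0,\dots,B_g$. Choose $p_i\in B_i$ for $1\le i\le g$ and a nonreal point $w$. Put
$$D=p_1+\dots+p_g+k(w+\bar w).$$
By Riemann–Roch, there is an $(n+1)$-dimensional space $V$ of real sections of $\mathcal O(D)$. The divisor of a nonzero element of $V$ has degree $n+g$, and it has odd degree on each of $B_1,\dots,B_g$.

Let $T$ be either $k(z+\bar z)$ with $z$ nonreal, or $np$ with $p$ real. If a nonzero section in $V$ vanishes on $T$, its remaining $g$ zeros must lie one on each of $B_1,\dots,B_g$. In particular, it cannot vanish at a point of $B_0$ outside $T$. So the sections vanishing on $T$ form a space of dimension at most one. The same count shows that $V(-(k+1)z)=0$ for nonreal $z$.

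It follows that (11) holds at every nonreal point, and that $b_i=i$ for $i<n$ at every real point. Thus $V$ has no base points and defines a real nondegenerate map with $\tau=\kappa=\nu=0$. By (3), equality holds in (2), with $\iota=g(n+1)$. ∎

## 4. Proof of Theorem C

Write $n+1=2\ell$. We start with a surface without real points, on which a general linear system has the required property. We then open $r$ thin necks, each carrying one branch.

Cap the boundary circles of $\Sigma$ with discs, and put a Riemannian metric on the resulting closed surface. Its orientation double cover $Y$ is a compact Riemann surface with a fixed-point-free antiholomorphic involution $\sigma$. Either $Y$ is connected, or it has two components exchanged by $\sigma$.

Choose coordinate discs $U_i=\{|x_i|<1\}$ with centers $z_i$, for $1\le i\le r$, such that the $2r$ discs $U_i,\sigma U_i$ have disjoint closures. On $\sigma U_i$ use the coordinate $y_i=\overline{x_i\circ\sigma}$. Put
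$$Z=\sum_{i=1}^r(z_i+\sigma z_i).$$
We also write $Z$ for the support of this divisor. Since $d+q$ is even, we can choose a $\sigma$-invariant effective divisor $D$ of degree $d+q$, supported outside the closed discs.

For an invariant divisor $G$, let $\mathcal L(G)$ be the real vector space of meromorphic functions $h$ on $Y$ with $h\circ\sigma=\bar h$ and $(h)+G\ge0$. A nonzero element does not vanish identically on any component of $Y$. By Riemann–Roch,
$$\dim_{\mathbb R}\mathcal L(G)=\deg G+\chi(Y)/2 \tag{12}$$
whenever $\deg G$ is large enough. Put
$$W=\mathcal L(D-Z),\qquad e=\deg(D-Z)=d+q-2r,\qquad N=\dim W.$$
Take $d$ so large that $N>4\ell$ and (12) holds for all invariant $G$ of degree at least $e-4\ell$.

### Step 1. A general subspace on $Y$

**Claim.** *There is a $2\ell$-dimensional subspace $V_0\subset W$ such that, for every nonzero $h\in V_0$, the divisor $G_h=(h)+D-Z$ has at least $e-n+1$ distinct points outside $Z$.*

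Suppose that a nonzero $h\in W$ fails this condition. Let $R$ be the reduced divisor formed by the points of $G_h$ outside $Z$. Both $\deg R$ and $e$ are even, and $\deg R<e-2\ell+2$. Hence $\deg R\le e-2\ell$.

The divisor $G_h-R$ is invariant and effective, of degree at least $2\ell$. Since $\sigma$ has no fixed points, it contains an invariant effective divisor $T$ of degree exactly $2\ell$. Let $T'$ be the reduced divisor formed by the points of $T$ outside $Z$, and write $\deg T'=2j$, where $0\le j\le\ell$. Then $T'\le R$, so
$$h\in\mathcal L(D-Z-T-T').$$
By (12), this space has dimension $N-2\ell-2j$.

For given $j$, the divisor $T$ is determined by $j$ points of $Y$ and finitely many choices of multiplicities. It therefore depends on $2j$ real parameters. So the classes $[h]$ that fail the condition lie in a semialgebraic subset $\mathcal B\subset\mathbb P(W)$ of dimension at most $N-2\ell-1$.

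In the Grassmannian of $2\ell$-dimensional subspaces of $W$, those containing a given line have codimension $N-2\ell$. The subspaces whose projectivization meets $\mathcal B$ thus form a set of positive codimension. Any subspace outside this set satisfies the claim.

### Step 2. Opening the necks

For $0<t<1/2$, remove from $Y$ the discs $|x_i|<t$ and $|y_i|<t$. Glue their boundaries by the relation $x_iy_i=t^2$. This gives a compact connected Riemann surface $X_t$. Its $i$-th neck is the annulus $t^2<|x_i|<1$, on which $y_i=t^2/x_i$.

The involution $\sigma$ descends to $X_t$, and on the $i$-th neck it acts by $x_i\mapsto t^2/\bar x_i$. So $X_t$ is a real curve with branches $B_i=\{|x_i|=t\}$, and $X_t/\sigma\cong\Sigma$. Its genus $g$ satisfies
$$1-g=\chi(Y)/2-r.$$

Let $p_i\in B_i$ be the point $x_i=y_i=t$. Let $W_t$ be the space of real meromorphic functions $h$ on $X_t$ with $(h)+D\ge0$ such that
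$$h(p_i)=0\quad(i\le q),\qquad \int_0^{2\pi}h\big|_{x_i=t\exp(\sqrt{-1}\,\theta)}\,d\theta=0\quad(i>q). \tag{13}$$
Since $h$ is real on each $B_i$, these are $r$ real linear conditions. Riemann–Roch gives
$$\dim W_t\ge(d+q)+1-g-r=N.$$

### Step 3. Convergence as $t\to0$

Let $Y'$ be the complement in $Y$ of the $2r$ open discs of radius $1/2$. It is also a subset of every $X_t$. Regard our functions as holomorphic sections of $\mathcal O(D)$. Fix a Hermitian metric on this bundle over $Y$ and an area form. The real part of the $L^2$ product over $Y'$ is then an inner product on $W$ and on each $W_t$.

Let $h_t\in W_t$ be unit vectors, for a sequence $t\to0$. We show that a subsequence converges locally uniformly on $Y\setminus Z$ to an element of $W$.

The mean value inequality bounds $h_t$ uniformly on compact subsets of the interior of $Y'$. In particular, $|h_t|\le M$ on the circles $|x_i|=3/4$ and $|y_i|=3/4$, with $M$ independent of $t$. By the maximum principle, the same bound holds on the part of each neck between these two circles. By Montel's theorem, a subsequence converges locally uniformly on $Y\setminus Z$ to a real section $h$ of $\mathcal O(D)$. The limit is bounded near $Z$, so it extends holomorphically across $Z$.

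On the $i$-th neck, write the Laurent expansion as
$$h_t=c_t+\sum_{j\ge1}\bigl(a_{j,t}\,x_i^j+a'_{j,t}\,y_i^j\bigr).$$
Cauchy's estimates give $|a_{j,t}|,|a'_{j,t}|\le M(4/3)^j$. If $i>q$, then (13) says that $c_t=0$. If $i\le q$, then evaluating at $x_i=y_i=t$ gives $c_t=O(t)$.

Since $c_t$ is the mean of $h_t$ over $|x_i|=3/4$, it converges to $h(z_i)$. Hence $h(z_i)=0$, and by reality $h(\sigma z_i)=0$. Thus $h\in W$.

Now apply this to $N$ orthonormal vectors in each $W_t$. Convergence is uniform on $Y'$, so their limits form an orthonormal basis of $W$. Along a sequence $t\to0$, we obtain linear isometric embeddings
$$J_t:W\to W_t$$
such that $J_th\to h$ locally uniformly on $Y\setminus Z$, uniformly for $\|h\|=1$.

### Step 4. Counting distinct zeros

Put $D_t=D-p_1-\dots-p_q$. This divisor has degree $d$, and $V_t=J_tV_0$ is an $(n+1)$-dimensional space of real sections of $\mathcal O(D_t)$.

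**Claim.** *For all sufficiently small $t$ in the sequence, and every nonzero $u\in V_t$, the divisor $(u)+D_t$ has at least $d-n+1$ distinct points.*

*Nonreal points.* There are at least $e-n+1$ of these. Otherwise we could find $t\to0$ and unit vectors $h^{(t)}\in V_0$ for which $J_th^{(t)}$ has fewer. After passing to a subsequence, $h^{(t)}$ converges to a unit vector $h\in V_0$. Then $J_th^{(t)}\to h$ locally uniformly on $Y\setminus Z$.

By Step 1, $h$ has at least $e-n+1$ distinct zeros in $Y\setminus Z$, as a section of $\mathcal O(D)$. By Hurwitz's theorem, $J_th^{(t)}$ has a zero near each of them. For small $t$ these zeros are distinct and nonreal, which is a contradiction.

*Real points.* On each circle $B_i$, the function $u$ is real-valued, real-analytic and not identically zero. It therefore has an even number of zeros there, counted with multiplicity.

For $i\le q$, the divisor $(u)+D_t$ has odd degree on $B_i$, so it has at least one point there. For $i>q$, the function $u$ has mean zero on $B_i$. It takes both signs, and so has at least two distinct zeros there.

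The total number of distinct points is at least
$$(e-n+1)+q+2(r-q)=d-n+1,$$
which proves the claim.

### Step 5. Embedding

Fix such a $t$. By Hurwitz's theorem and compactness of the unit sphere, the property in Step 4 is open in the Grassmannian of $(n+1)$-dimensional spaces of real sections of $\mathcal O(D_t)$.

We may assume $d\ge2g+1$, so that $\mathcal O(D_t)$ is very ample. Since $n\ge3$, a general projection to $\mathbb P^n$ embeds the curve [Ha, IV.3]. Thus the complex $(n+1)$-dimensional spaces of sections that are base-point-free and define an embedding contain a nonempty Zariski open set. The real Grassmannian is smooth and Zariski dense in the complex one, so the real points of this open set are dense in the real Grassmannian.

A small real perturbation of $V_t$ therefore embeds $X_t$ as a smooth nondegenerate curve of degree $d$ in $\mathbb P^n$ and retains the property in Step 4. This curve is unramified. Its real hyperplane sections have odd degree on $B_i$ exactly when $i\le q$, so it has exactly $q$ pseudo-lines. ∎
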